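\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\parskip \medskipamount
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\pr}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tt}{\widetilde{\mathcal{T}}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
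\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\BCap}{BCap}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A short proof of the non-intersection estimate\\ for branching random walks on $\Z^8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baran showed that two independent walks on $\Z^8$, indexed by one side and by both sides of the infinite invariant tree, avoid each other for $n$ steps with probability of order $1/\log n$. We give a short proof for every critical offspring distribution of finite positive variance, with constants depending only on the variance. Two further short arguments recover Baran's exact asymptotics and the law of large numbers for the branching capacity of the range.
\end{abstract}

\section{Introduction}

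This note is about the probability that two branching random walks on $\Z^8$ do not meet. The model for the question is a theorem of Lawler~\cite{Lawler} on simple random walks. For these the critical dimension is $4$, where the mean number of intersections grows logarithmically, and there a one-sided walk avoids $n$ steps of an independent two-sided walk with probability of order $1/\log n$. The range of a branching random walk is four-dimensional rather than two-dimensional, so the critical dimension becomes $8$.

\begin{definition}[Infinite invariant tree]
Let $\mu$ be a law on $\Z_{\ge0}$ with mean $1$ and variance $\sigma^2\in(0,\infty)$. Take an infinite path $u_0,u_1,\dots$, the \emph{spine}, with \emph{root} $u_0$. Give $u_k$ a further $d_k^+$ children on the right and $d_k^-$ on the left, independently over $k$, where $d_0^+\sim\mu$, $d_0^-=0$, and
\[\pr{d_k^+=a,\ d_k^-=b}=\mu(a+b+1)\qquad(k\ge1).\]
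Each of these children is the root of an independent Galton--Watson tree with offspring law $\mu$. The vertex $u_k$ and the trees attached to it form \emph{bush} $k$.

The vertices are labelled by $\Z$ in the order of a depth-first search that arrives from infinity along the left side, reaches the root at time $0$, and leaves along the right side. Thus the vertices to the right of the spine have positive labels, and all other non-root vertices have negative labels. The negative labels in bush $k+1$ are smaller than all labels in bush $k$.
\end{definition}

\begin{definition}[Branching random walk]
Place the root at $0\in\Z^8$ and give the edges independent displacements, uniform on the $16$ unit vectors. We write $\T$ for the resulting spatial tree, $\T_i$ for the position of vertex $i$, and $\T[a,b]=\{\T_i:a\le i\le b\}$, and similarly for other intervals.
\end{definition}

Throughout, $\T$ and $\Tt$ are independent branching random walks with offspring law $\mu$. The three theorems below are due to Baran~\cite{Baran}. Our main aim is a simple proof of the first.

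\begin{maintheorem}\label{thm:main}
There are constants $c,C\in(0,\infty)$, depending only on $\sigma^2$, such that for all large $n$,
\[\frac{c}{\log n}\ \le\ \pr{\Tt(-\infty,0)\cap\T[-n,n]=\emptyset}\ \le\ \pr{\Tt[-n,0)\cap\T[-n,n]=\emptyset}\ \le\ \frac{C}{\log n}.\]
\end{maintheorem}

\begin{maintheorem}\label{thm:sharp}
With $c_8=3\pi^4/(32\sigma^4)$, as $n\to\infty$,
\[\pr{\Tt(-\infty,0)\cap\T[-n,n]=\emptyset,\ 0\notin\T(0,n]}\ \sim\ \frac{c_8}{\log n}.\]
\end{maintheorem}

Zhu's \emph{branching capacity}~\cite{Zhu} of a finite set $K\subseteq\Z^8$ is
\[\BCap(K)=\sum_{x\in K}\pr{(x+\Tt(-\infty,0))\cap K=\emptyset}.\]

\begin{maintheorem}\label{thm:cap}
As $n\to\infty$, $\frac{\log n}{n}\BCap(\T[0,n])\to c_8$ in $L^1$, and hence in probability.
\end{maintheorem}

The one-sided invariant tree comes from Le Gall and Lin~\cite{LGL}, and the two-sided one from Bai and Wan~\cite{BW}. The corresponding results for one simple and one branching walk on $\Z^6$ are in~\cite{BW} and in Schapira~\cite{Schapira}. Ishak~\cite{Ishak} recently treated two branching walks in dimensions $5$, $6$ and $7$. In dimension $8$ we know of no earlier proof other than that of~\cite{Baran}.

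\subsection{Overview}

Like \cite{BW,Schapira,Baran}, we start from Lawler's last exit decomposition, and as in~\cite{Baran} we replace the number of intersections in it by a conditional expectation $U$. In~\cite{Baran}, the mean and variance of $U$ are then estimated through the depth-first queue process, a decoupling argument gives Theorem~\ref{thm:sharp}, and Theorem~\ref{thm:main} is deduced from it by a case analysis of the returns of the spine. We reach Theorem~\ref{thm:main} directly, in three steps.

\subsubsection*{Step 1: the lower tail of $U$}
We truncate by graph distance instead of by label, which makes all first moments explicit. Then $U$ dominates a sum of order $\log n$ terms, one for each scale. Bounding the heat kernel by its maximum controls each term, and the maximal correlation inequality for partial sums~\cite{DKS} controls their covariances. No Green's function computation is needed. (Mixing across scales is also used in~\cite{BW}, for a Brownian functional.)

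\subsubsection*{Step 2: both bounds when the future of $\T$ avoids $0$}
One re-rooting identity gives both bounds: the upper bound by Step 1, and the lower bound by Jensen's inequality for the reciprocal of the number of intersections. The identity is a mass transport principle, of the kind used for tree-indexed walks by Hutchcroft~\cite{Hutchcroft}. A first moment bound on a reciprocal count also appears in the work of Li, Liu and Peres~\cite{LLP} on spanning forests.

\subsubsection*{Step 3: removing the condition at $0$}
As observed in~\cite{Baran}, this comes down to controlling the number of visits of $\T$ to $0$. We show that its mean stays bounded when $\T$ is conditioned to avoid an \emph{arbitrary} set. A visit to $0$ creates two paths from $0$ to a branch point on the spine. They play symmetric roles, so we may treat the shorter one as part of the spine and apply the heat kernel bound to the longer one.

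\subsection{Organisation}

Section~\ref{sec:prelim} contains the preliminaries, Section~\ref{sec:U} contains Step 1, and Section~\ref{sec:main} completes the proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:sharp} and~\ref{thm:cap} are proved afterwards, in Sections~\ref{sec:sharp} and~\ref{sec:cap}.

\section{Notation and preliminary results}\label{sec:prelim}

The constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $\sigma^2$. The meaning of ``large'', and the terms $O(\cdot)$ and $o(\cdot)$, may depend on $\mu$ and on fixed parameters such as $\eps$. Truncation levels need not be integers. Objects attached to $\Tt$ carry a tilde.

\subsection{Standard facts}

We use only the following three facts from the literature.

\emph{Heat kernel} (\cite[Section 1.2]{Lawler}). Let $p_t(x)$ be the probability that simple random walk on $\Z^8$ goes from $0$ to $x$ in $t$ steps. Then
\begin{equation}\label{eq:heat}
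\max_x p_t(x)\lesssim(1+t)^{-4},\qquad p_t(0)\sim\frac{512}{\pi^4t^4}\quad\text{along even }t.
\end{equation}
Also $p_t(0)=0$ for odd $t$, and, by Cauchy--Schwarz, $p_t(x)\le p_t(0)$ whenever $x$ has even coordinate sum.

\emph{Galton--Watson trees} (\cite[Sections I.2 and I.9]{AN}). The size $Z_t$ of generation $t$ has mean $1$ and variance $\sigma^2t$, and $\pr{Z_t>0}=O(1/t)$.

\emph{Shift invariance} (\cite[Section 2.2]{BW}). Let $\theta_k\T$ be obtained by making vertex $k$ the root, subtracting $k$ from all labels, and subtracting $\T_k$ from all positions. Then $\theta_k\T$ has the law of $\T$ for every $k\in\Z$. (The reason is that every vertex $v$ carries the weight $\mu(\deg v-1)$ wherever the root is, and that the displacements are symmetric.)

\subsection{First moments}

Let $X_k$ be the position of $u_k$, and $H_i$ the graph distance from the root to vertex $i$. A vertex has \emph{type} $(k,t)$ if it lies in bush $k$ at distance $t$ from $u_k$. Let
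\[\R=\T(-\infty,\infty),\qquad \ell(x)=\#\{i\in\Z:\T_i=x\}.\]
An \emph{intersection} is a pair $(i,j)$ with $\T_i=\Tt_j$. A \emph{hit} is a label $j$ with $\Tt_j\in\R$.

For $k\ge1$ we have $\E{d_k^\pm}=\sigma^2/2$. Hence the mean number of vertices with $H_i=a$ is
\[z_0=1,\qquad z_a=2+\sigma^2(a-1)\quad(a\ge1),\]
and for $a\ge1$ the positive labels contribute $z_a/2$. By~\eqref{eq:heat}, every $\ell(x)$ has finite mean.

Given the shapes of the two trees, $(i,j)$ is an intersection with probability $p_{H_i+\Ht_j}(0)$. So the mean number of intersections with $H_i=a$ and $\Ht_j=b$ is $z_az_bp_{a+b}(0)$. Put $\gamma(b)=\sum_{a\ge0}z_ap_{a+b}(0)$. From~\eqref{eq:heat} and $\int_0^\infty a(a+b)^{-4}\,da=1/(6b^2)$ we get
\begin{equation}\label{eq:gamma}
\gamma(b)\lesssim(1+b)^{-2},\qquad \frac{z_b\gamma(b)}{2}\sim\frac{\kappa}{b},\qquad\text{where }\kappa:=\frac{64\sigma^4}{3\pi^4}.
\end{equation}
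Likewise, for $m,M\ge1$,
\begin{equation}\label{eq:far}
\pr{\text{some intersection has }\Ht_j\le m,\ H_i>M}\ \lesssim\ \sum_{b\le m}z_b\sum_{a>M}a^{-3}\ \lesssim\ \frac{m^2}{M^2}.
\end{equation}

\subsection{Truncating by graph distance}

We will work with the events
\[\A(m)=\{\text{there is no hit $j<0$ with }\Ht_j\le m\},\qquad \B=\{0\notin\T(0,\infty)\}.\]
To relate them to labels, let $\Sigma_m$ be the total size of the bushes of index at most $m$. The labels in these bushes form an interval containing $0$. For $m,n\ge1$, these bushes contain on average $O(m\sqrt n)$ vertices of types $(k,t)$ with $t\le\sqrt n$, and they contain any other vertex with probability $O(m/\sqrt n)$. Therefore
\begin{equation}\label{eq:size}
\E{\Sigma_m\wedge n}=O(m\sqrt n).
\end{equation}

\begin{lemma}\label{lem:compare}
Fix $\eps\in(0,\frac12)$. Outside an event of probability $O(n^{-\eps/2})$, the event $\B$ agrees with $\{0\notin\T(0,n]\}$, and
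\[\A(n^{\frac12+\eps})\ \Rightarrow\ \Tt(-\infty,0)\cap\T[-n,n]=\emptyset\ \Rightarrow\ \Tt[-n,0)\cap\T[-n,n]=\emptyset\ \Rightarrow\ \A(n^{\frac12-\eps}).\]
\end{lemma}

\begin{proof}
The mean number of intersections with $|i|\le n$ and $\Ht_j>n^{1/2+\eps}$ is at most
\[(2n+1)\sum_{b>n^{1/2+\eps}}z_b\max_xp_b(x)=O(n^{-2\eps}).\]
This gives the first implication, and the second is trivial.

Now take $M=n^{(1-\eps)/2}$. By~\eqref{eq:size} and~\eqref{eq:far}, with probability $1-O(n^{-\eps/2})$ we have $\Sigma_M,\til\Sigma_M\le n$, and every intersection with $\Ht_j\le n^{1/2-\eps}$ has $H_i\le M$. All these intersections then satisfy $|i|,|j|\le n$. The case $j<0$ gives the last implication, and the case $j=0$ gives the claim about $\B$.
\end{proof}

\subsection{Re-rooting and the last exit formula}

For a function $F=F(\ell,\Tt)$, write $\theta_jF=F(\ell(\Tt_j+\cdot\,),\theta_j\Tt)$. This is $F$ as seen from vertex $j$ of $\Tt$.

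\begin{lemma}\label{lem:reroot}
For every $j\in\Z$ and every measurable $F\ge0$,
\[\E{\ind{\B}\,\ell(\Tt_j)\,F}=\E{\ind{\{-j\text{ is a hit}\}}\,\theta_{-j}F}.\]
\end{lemma}

\begin{proof}
The left side is $\sum_i\mathbb E[\ind{\B}\ind{\{\T_i=\Tt_j\}}F]$. In the $i$th term replace $(\T,\Tt)$ by $(\theta_{-i}\T,\theta_{-j}\Tt)$, which has the same law. The event $\{\T_i=\Tt_j\}$ becomes $\{\T_{-i}=\Tt_{-j}\}$, and on this event $F$ becomes $\theta_{-j}F$. The event $\B$ becomes the event that $-i$ is the largest label of $\T$ at the site $\T_{-i}$. Since $\ell$ is finite, exactly one $i$ contributes if $-j$ is a hit, and none otherwise.
\end{proof}

Let $\Gc$ be the $\sigma$-field generated by $\T$, the numbers $\til d_k^\pm$, and the shape and positions of the negatively labelled part of $\Tt$, which includes its spine. For $0\le m<n$ define
\begin{equation}\label{eq:U}
U(m,n):=\mathbb E\Bigg[\sum_{\substack{j>0\\ m<\Ht_j\le n}}\ell(\Tt_j)\ \Bigg|\ \Gc\Bigg]=\sum_{\substack{k\ge0,\ t\ge1\\ m<k+t\le n}}\til d_k^+\sum_{i\in\Z}p_t(\T_i-\til X_k).
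\end{equation}
Call a hit $j$ an \emph{$r$-leader} if no hit $j'<j$ lies within graph distance $r$ of $j$ in $\Tt$.

\begin{corollary}\label{cor:exit}
We have
\[\E{\ind{\A(r)\cap\B}\,U(m,n)}=\E{\#\{r\text{-leaders }j<0:\ m<\Ht_j\le n\}}.\]
If $r=2n$, the set on the right has at most one element.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:reroot} to $F=\ind{\A(r)}\ind{\{m<\Ht_j\le n\}}$, noting that $\theta_{-j}\Ht_j=\Ht_{-j}$. Sum over $j>0$ and use that $\A(r)\cap\B\in\Gc$. The last claim holds because distinct $r$-leaders are more than $r$ apart.
\end{proof}

\subsection{Decorrelation of scales}

Let $\F_m$ be generated by the shapes and positions of the bushes of index at most $m$ in both trees. Let $\F^m$ be generated in the same way by the bushes of index greater than $m$. The next lemma is a form of the inequality of Dembo, Kagan and Shepp~\cite{DKS}.

\begin{lemma}\label{lem:mix}
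Let $1\le m\le n$. If $\zeta\in L^2(\F_m)$ and $\zeta'\in L^2(\F^n)$, then
\[|\Cov(\zeta,\zeta')|\le\sqrt{2m/n}\;\|\zeta\|_2\,\|\zeta'\|_2.\]
\end{lemma}

\begin{proof}
Put $q=\lfloor n/m\rfloor\ge n/(2m)$, and then round $m$ and $n$ down to integers, which preserves $qm\le n$. We may assume $\E{\zeta'}=0$. By the Markov property of the spines, $f:=\E{\zeta'\mid\F_n}$ is a function of $(X_n,\til X_n)$.

For $1\le a\le q$, let $f_a$ be the conditional expectation of $f$ given the increment of $(X,\til X)$ between times $(a-1)m$ and $am$. The $f_a$ are centred and i.i.d., and $\E{ff_a}=\E{f_a^2}$. Hence
\[0\le\mathbb E\Big[\Big(f-\sum_af_a\Big)^2\Big]=\E{f^2}-q\,\E{f_1^2}.\]
Since $f_1=\E{\zeta'\mid\F_m}$, we get $|\Cov(\zeta,\zeta')|=|\E{\zeta f_1}|\le q^{-1/2}\|\zeta\|_2\|\zeta'\|_2$.
\end{proof}

\section{Proof of the lower tail bound for $U$}\label{sec:U}

This section proves the following estimate. For Theorem~\ref{thm:main} the case $\eps=\frac12$ is enough.

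\begin{proposition}\label{pro:U}
Fix $\eps\in(0,1)$. For all large $m$ and all $n\ge m^2$, we have
\[U(m,n)\ge(1-\eps)\,\kappa\log(n/m)\]
outside an event $\Dc\in\F^m$ of probability at most $C(\eps,\sigma^2)/\log n$.
\end{proposition}

\begin{proof}
Let $\lambda\ge5$ be an integer. For a power $N$ of $\lambda$, let $I=(N,\lambda N]\cap\Z$, let $V$ be the set of vertices of $\T$ with type in $I\times I$, and put
\[Y_N=\sum_{k,t\in I}\til d_k^+\sum_{i\in V}p_t(\T_i-\til X_k).\]
Different $N$ use disjoint sets of terms of~\eqref{eq:U}. So $U(m,n)\ge\sum_NY_N$, where here and below $N$ runs over the powers of $\lambda$ in $[m,n/(2\lambda)]$. There are $\log(n/m)/\log\lambda+O(1)$ of these.

\emph{The mean at one scale.} By~\eqref{eq:heat} and a Riemann sum, as $N\to\infty$,
\[\E{Y_N}=\frac{\sigma^4}{2}\sum_{k,t,k',t'\in I}p_{k+t+k'+t'}(0)\ \longrightarrow\ \int_{[1,\lambda]^4}\frac{6\kappa\,dx}{(x_1+\dots+x_4)^4}\ \ge\ \kappa\int_4^\lambda\frac{(s-4)^3}{s^4}\,ds.\]
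The last integral is $\log\lambda-O(1)$. Fix $\lambda=\lambda(\eps)$ so that it exceeds $(1-\eps/3)\log\lambda$.

\emph{The second moment at one scale.} Let $D=\sum_{k\in I}(d_k^++d_k^-)$ and $\til D=\sum_{k\in I}\til d_k^+$. By~\eqref{eq:heat},
\[Y_N\lesssim\lambda N^{-3}\til D\,|V|.\]
Given $D$ and $\til D$, the size $|V|$ is a sum of $D$ independent copies of $\sum_{t\in I}Z_{t-1}$. Each copy has mean at most $\lambda N$ and variance at most $\sigma^2(\lambda N)^3$. With $G=\{D,\til D\le\sigma^2\lambda N\}$ and $Y_N'=Y_N\ind{G}$, it follows that
\[\E{(Y_N')^2}\lesssim\lambda^8,\qquad \E{Y_N-Y_N'}\lesssim\lambda^2\,\mathbb E\Big[\frac DN\,\frac{\til D}N\,\ind{G^c}\Big].\]
By the law of large numbers, the independent variables $D/N$ and $\til D/N$ converge in $L^1$ to constants smaller than $\sigma^2\lambda$. So their product converges in $L^1$ and $\pr{G^c}\to0$. Hence $\E{Y_N-Y_N'}\to0$.

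\emph{Summing over scales.} Let $S=\sum_NY_N'\le U(m,n)$. For large $m$ we have shown that $\E{S}\ge(1-\eps/2)\kappa\log(n/m)$. Each $Y_N'$ is measurable with respect to both $\F^N$ and $\F_{\lambda N}$, so Lemma~\ref{lem:mix} gives
\[|\Cov(Y_N',Y_{N'}')|\lesssim\lambda^8\sqrt{\lambda N/N'}\qquad(N<N').\]
Summing these geometric series gives $\Var(S)\lesssim\lambda^8\log n$. Since $\log(n/m)\ge\frac12\log n$, Chebyshev's inequality gives the result with $\Dc=\{S<(1-\eps)\kappa\log(n/m)\}$.
\end{proof}

The truncation by $G$ is what allows us to assume only a finite variance. If $\mu$ has no third moment, then $\til d_1^+$ has infinite variance, and so does $U$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We deduce the theorem from two propositions, which we prove afterwards.

\begin{proposition}\label{pro:AB}
For large $n$ we have $\pr{\A(n)\cap\B}\asymp1/\log n$.
\end{proposition}

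\begin{proposition}\label{pro:remove}
Uniformly over all sets $K\subseteq\Z^8$, we have $\pr{\R\cap K=\emptyset}\lesssim\pr{\R\cap K=\emptyset,\ \B}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition on $\Tt$ and apply Proposition~\ref{pro:remove} to $K=\{\Tt_j:j<0,\ \Ht_j\le n\}$. Together with Proposition~\ref{pro:AB} this gives, for large $n$,
\begin{equation}\label{eq:A}
\pr{\A(n)}\asymp\pr{\A(n)\cap\B}\asymp\frac1{\log n}.
\end{equation}
Now apply Lemma~\ref{lem:compare} with $\eps=\frac14$. Its error term is $o(1/\log n)$, so the final constants depend only on $\sigma^2$.
\end{proof}

\subsection{The order of $\pr{\A(n)\cap\B}$}

\begin{proof}[Proof of Proposition~\ref{pro:AB}]
\emph{Upper bound.} Let $U=U(\sqrt n,n)$. Corollary~\ref{cor:exit} gives $\E{\ind{\A(2n)\cap\B}U}\le1$. So by Proposition~\ref{pro:U},
\[\pr{\A(2n)\cap\B}\le\pr{U<\tfrac\kappa4\log n}+\frac{4}{\kappa\log n}\lesssim\frac1{\log n}.\]

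\emph{Lower bound.} Let $\Ec_k$ be the event that no label in $[-k,0)$ is a hit. For integers $0\le k\le n$ put $L_k=\sum_{j=-k}^{n-k}\ell(\Tt_j)$. Then $L_k\ge1$, and by~\eqref{eq:gamma},
\[\E{L_k}=\sum_{j=-k}^{n-k}\E{\gamma(\Ht_j)}\le\sum_{b\le n}z_b\gamma(b)+(n+1)\sup_{b>n}\gamma(b)\lesssim\log n.\]
Note that $\theta_{k-k'}L_k=L_{k'}$. Lemma~\ref{lem:reroot} with $F=\ind{\Ec_k}/L_k$ therefore gives
\[\pr{\Ec_k\cap\B}=\sum_{k'=0}^n\E{\ind{\B}\,\ell(\Tt_{k'-k})\,\frac{\ind{\Ec_k}}{L_k}}=\sum_{k'=0}^n\E{\frac{\ind{\{k-k'\text{ is the smallest hit in }[-k',\,n-k']\}}}{L_{k'}}}.\]
The window $[-k',n-k']$ contains the hit $0$, so it has exactly one smallest hit. Summing over $k$ and using Jensen's inequality,
\[\sum_{k=0}^n\pr{\Ec_k\cap\B}=\sum_{k'=0}^n\E{\frac1{L_{k'}}}\gtrsim\frac n{\log n}.\]
For $n=m^2$ the left side is at most $m+n\pr{\Ec_m\cap\B}$. Hence $\pr{\Ec_m\cap\B}\gtrsim1/\log m$ for large integers $m$. By Lemma~\ref{lem:compare}, $\Ec_m$ implies $\A(m^{1/4})$ outside an event of probability $O(m^{-1/8})$. As $\A(\cdot)$ is decreasing, the lower bound follows.
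\end{proof}

\subsection{Removing the event $\B$}

We write avoidance probabilities as sums over weighted paths, in the manner of Zhu's killed random walk~\cite{Zhu}.

\begin{proof}[Proof of Proposition~\ref{pro:remove}]
Let $\Omega=\{\R\cap K=\emptyset\}$ and $\rho=\pr{\Omega}$. We may assume $\rho>0$, so $0\notin K$. Lemma~\ref{lem:reroot} with $j=0$ gives $\pr{\Omega\cap\B}=\E{\ind{\Omega}/\ell(0)}$. By Cauchy--Schwarz, $\rho^2\le\pr{\Omega\cap\B}\,\E{\ind{\Omega}\ell(0)}$. It is therefore enough to show that
\begin{equation}\label{eq:zeros}
\E{\ind{\Omega}\,\ell(0)}\lesssim\rho.
\end{equation}

\emph{Weights.} Let $\varphi$ be the generating function of $\mu$, so that $\varphi'(1)=1$ and $\varphi''(1)=\sigma^2$. Then $\varphi'$ is the generating function of $d:=d_1^++d_1^-$. Let $s(x)$ be the probability that a walk indexed by a Galton--Watson tree, whose root is placed at a uniform neighbour of $x$, avoids $K$. Define
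\[w_r(x)=\ind{\{x\notin K\}}\,\varphi^{(r)}(s(x))\qquad(r=0,1,2),\]
\[q_t(x)=\mathbb E\Big[\ind{\{X_t=x\}}\prod_{0<k<t}w_1(X_k)\Big]\quad(t\ge1),\qquad h(x)=\mathbb E\Big[\prod_{k\ge1}w_1(x+X_k)\Big].\]
We have $w_0,w_1\le1$, so $q_t\le p_t$. Given the spine, the bushes are independent. Bush $0$ avoids $K$ with probability $w_0(0)$, and bush $k\ge1$ does so with probability $w_1(X_k)$. Hence
\begin{equation}\label{eq:rho}
\rho=w_0(0)h(0)=w_0(0)\sum_xq_k(x)w_1(x)h(x)\qquad\text{for every }k\ge1.
\end{equation}

We claim that
\begin{equation}\label{eq:w}
w_2(x)\le48\sigma^2\,w_1(x)\qquad\text{whenever $q_k(x)>0$ for some $k\ge1$}.
\end{equation}
If $\mu(1)\ge\frac13$, this is clear from $\varphi'\ge\frac13$ and $\varphi''\le\sigma^2$. Otherwise $\mu(0)\ge\frac13$, because mean $1$ forces $2\mu(0)+\mu(1)\ge1$. Since $q_k(x)>0$, some neighbour of $x$ is outside $K$, so $s:=s(x)\ge\mu(0)/16\ge\frac1{48}$. As $s^d$ is a decreasing function of $d$,
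\[s\varphi''(s)=\mathbb E[d\,s^d]\le\mathbb E[d]\,\mathbb E[s^d]=\sigma^2\varphi'(s),\]
and~\eqref{eq:w} follows.

\emph{Counting visits to $0$.} Let $e(k,t)$ be the contribution to $\E{\ind{\Omega}\ell(0)}$ from vertices of type $(k,t)$. For such a vertex $v$, call the union of the spine and the path from $u_k$ to $v$ its \emph{skeleton}. The event $\Omega$ requires the skeleton, and the independent Galton--Watson trees hanging off it, to avoid $K$.

Summing over $v$ means choosing, at each vertex of the path other than $v$, the non-spine child through which the path continues. With $a$ such children this replaces $s^a$ by $as^{a-1}$, that is, it differentiates the generating function once. So a vertex at $x$ with degree $r+1$ in the skeleton contributes the factor $w_r(x)$. Thus $e(0,0)=\rho$, and for $k,t\ge1$,
\begin{align*}
e(0,t)=e(t,0)&=w_0(0)\,q_t(0)\,w_1(0)\,h(0)\le p_t(0)\,\rho,\\
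e(k,t)&=w_0(0)^2\sum_xq_k(x)\,q_t(x)\,w_2(x)\,h(x).
\end{align*}
In the second line $x$ is the position of $u_k$, and we have reversed the path from $u_k$ to $v$.

The last expression is symmetric in $k$ and $t$, so suppose $k\le t$. Bound $q_t(x)$ by~\eqref{eq:heat} and $w_2(x)$ by~\eqref{eq:w}. What remains is the sum in~\eqref{eq:rho}, so $e(k,t)\lesssim(1+t)^{-4}\rho$. Therefore
\[\E{\ind{\Omega}\,\ell(0)}=\sum_{k,t\ge0}e(k,t)\lesssim\rho\sum_{0\le k\le t}(1+t)^{-4}\lesssim\rho,\]
which is~\eqref{eq:zeros}.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

Write $\alpha(n)=\pr{\A(n)\cap\B}$. We will show that $\kappa\,\alpha(n)\log n\to1$. By Lemma~\ref{lem:compare} with $\eps\downarrow0$, this gives Theorem~\ref{thm:sharp} with $c_8=2/\kappa$.

We need one more first moment bound. For $s\ge1$, the bushes of index at most $s$ contain on average $O(s)$ vertices at each distance from the root. Consider the intersections with $\Ht_j>m$ for which $i$ or $j$ lies in such a bush. Their mean number is at most
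\begin{equation}\label{eq:early}
O(s)\sum_{b>m}\sum_{a\ge0}(z_a+z_b)\,p_{a+b}(0)=O(s/m).
\end{equation}

\begin{lemma}\label{lem:leaders}
Fix $\delta\in(0,\frac12]$. As $n\to\infty$, uniformly in $r\ge n^\delta$,
\[\E{\#\{r\text{-leaders }j<0:\ n^\delta<\Ht_j\le n\}}=(1-\delta)\,\kappa\,\alpha(r)\log n+o(1).\]
\end{lemma}

\begin{proof}
Put $m=n^\delta$, $s=\lfloor\sqrt m\rfloor$, $U=U(m,n)$ and $v=\kappa\log(n/m)$. Let $\Cc$ be the event that no intersection has $j<0$ and $H_i,\Ht_j\le s$. Then $\Cc\in\F_s\cap\Gc$ and $\Cc\supseteq\A(r)$. By~\eqref{eq:far}, $\pr{\Cc}\le\pr{\A(\sqrt s)}+O(1/s)$, so $v\pr{\Cc}=O(1)$ by~\eqref{eq:A}. By Corollary~\ref{cor:exit} it suffices to show that $\E{\ind{\Cc}|U-v|}\to0$. We use $|U-v|=2(v-U)^++(U-v)$.

With $\eps$ and $\Dc$ as in Proposition~\ref{pro:U}, Lemma~\ref{lem:mix} gives
\[\E{\ind{\Cc}(v-U)^+}\le\eps v\pr{\Cc}+v\Big(\pr{\Cc}\pr{\Dc}+\sqrt{2s/m}\Big)=\eps v\pr{\Cc}+o(1).\]
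Since $\eps$ is arbitrary, the left side tends to $0$.

As $\Cc\in\Gc$, in $\E{\ind{\Cc}U}$ we may replace $U$ by the number of intersections with $j>0$ and $m<\Ht_j\le n$. By~\eqref{eq:early}, those involving a bush of index at most $s$ contribute $o(1)$. For the others we condition on $\F_s$ and measure distances from $u_s$ and $\til u_s$. Their conditional mean number is at most
\[\sum_{m-s<b\le n}\frac{z_b}2\sum_{a\ge0}z_a\,p_{a+b}(X_s-\til X_s)\le\sum_{m-s<b\le n}\frac{z_b\gamma(b)}2=(1+o(1))\,v,\]
because $X_s-\til X_s$ has even coordinate sum. Hence $\E{\ind{\Cc}(U-v)}\le o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For $r=2n$ the count in Lemma~\ref{lem:leaders} is at most $1$. Letting $\delta\downarrow0$ gives $\limsup\kappa\,\alpha(n)\log n\le1$. By Proposition~\ref{pro:AB}, $\beta:=\liminf\kappa\,\alpha(n)\log n$ is positive. We show that $\beta=1$ by giving the walks two almost independent chances to meet.

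Fix $\delta\in(0,\frac14]$. Let $\M_n$ be the event that there is an intersection with $j<0$, $\Ht_j\le n$ and $H_i\le n^2$, where both $i$ and $j$ lie in bushes of index greater than $n^\delta$. Lemma~\ref{lem:leaders}, with exponent $2\delta$ and $r=2n$, shows that a hit $j<0$ with $n^{2\delta}<\Ht_j\le n$ exists with probability at least $(1-2\delta)\beta-o(1)$. By~\eqref{eq:far} and~\eqref{eq:early}, the same lower bound holds for $\pr{\M_n}$.

Let $n'=n^{\delta/4}$. Then $\M_{n'}\in\F_{n^{\delta/2}}$ and $\M_n\in\F^{n^\delta}$, so Lemma~\ref{lem:mix} gives
\[\pr{\M_{n'}\cup\M_n}\ge1-\big(1-(1-2\delta)\beta\big)^2-o(1).\]
On this union, consider the smallest hit $j$ with $\Ht_j\le n$. By the order of the labels, it is negative and lies in a bush of index greater than $n^{\delta^2/4}$. With $r=n/\log n$, it is an $r$-leader unless some hit has distance in $(n,n+r]$ from the root. That has probability $O(r/n)=o(1)$ by~\eqref{eq:gamma}. So Lemma~\ref{lem:leaders}, with exponent $\delta^2/4$, gives
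\[\pr{\M_{n'}\cup\M_n}\le\kappa\,\alpha(r)\log n+o(1).\]
Here $\log n\sim\log r$, and $r$ takes all large real values. Taking the lower limit and then $\delta\downarrow0$ gives $\beta\ge1-(1-\beta)^2$, that is, $\beta^2\ge\beta$. Since $0<\beta\le1$, we conclude that $\beta=1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cap}}\label{sec:cap}

Counting each site at its last visit, we have $\BCap(\T[0,n])=\sum_{i=0}^n\eta_i$, where
\[\eta_i=\ind{\{\T_i\notin\T(i,n]\}}\;\pr{(\T_i+\Tt(-\infty,0))\cap\T[0,n]=\emptyset\ \middle|\ \T}.\]
By shift invariance, $\E{\eta_i}$ is at least the probability in Theorem~\ref{thm:sharp}. So $Q_n:=\frac{\log n}n\BCap(\T[0,n])$ satisfies $\liminf\E{Q_n}\ge c_8$, and it remains to show that $\E{(Q_n-c_8)^+}\to0$.

Fix $\eps\in(0,\frac14)$ and let $m=\lfloor n^{1/2-\eps}\rfloor$. Let $J_i$ be the set of labels of $\T$ within graph distance $m$ of $i$. Define $\xi_i\in[0,1]$ in the same way as $\eta_i$, with $J_i$ in place of $[0,n]$ and $J_i\cap(i,\infty)$ in place of $(i,n]$. The sequence $(\xi_i)_{i\in\Z}$ is stationary. By~\eqref{eq:far} and Section~\ref{sec:sharp},
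\[\E{\xi_0}\le\alpha(n^{1/2-2\eps})+O(n^{-2\eps})=\frac{c_8+o(1)}{(1-4\eps)\log n}.\]
We have $\eta_i\le\xi_i$ whenever $J_i\subseteq[0,n]$. By shift invariance and~\eqref{eq:size}, the mean number of other $i\in[0,n]$ is at most
\[\sum_{i=0}^n\pr{\Sigma_m>i\wedge(n-i)}\le2\,\E{\Sigma_m\wedge n}=O(n^{1-\eps}).\]

By stationarity, $\Var(\sum_{i=0}^n\xi_i)=\sum_{i=0}^n\Cov(\xi_0,\Xi_i)$, where $\Xi_i=\sum_{k=-i}^{n-i}\xi_k$. Resample bushes $0,\dots,m$ and the first $m$ steps of the spine, keeping all other shapes and displacements, and mark the new quantities by a prime. Then $\Xi_i'$ is independent of $\xi_0$. The vertices in bushes of index greater than $2m$ keep their values of $\xi$, and on each side of the root their labels are all shifted by the same amount. The sizes of the two shifts add up to at most $\Sigma_{2m}+\Sigma_{2m}'$. Hence
\[|\Xi_i-\Xi_i'|\le\min\{2(\Sigma_{2m}+\Sigma_{2m}'),\ n+1\}.\]
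By~\eqref{eq:size}, $|\Cov(\xi_0,\Xi_i)|\le\E{|\Xi_i-\Xi_i'|}=O(n^{1-\eps})$, so $\Var(\sum_{i=0}^n\xi_i)=O(n^{2-\eps})$.

These three estimates give $\limsup\E{(Q_n-c_8)^+}\le4\eps c_8/(1-4\eps)$. Letting $\eps\downarrow0$ completes the proof.\qed

\end{document}
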